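\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bd}{{\boldsymbol\delta}}
\newcommand{\NN}{\mathcal N_d^{\rm pf}}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}

\title{The continuity problem for the core entropy of Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine where the core entropy is continuous on the set of postcritically-finite Newton maps of any degree, with no genericity assumption. The entropy is upper semi-continuous everywhere, it has finitely many limit values at each parameter, and its limit inferior is given by a finite combinatorial formula. This settles a conjecture of Gao. All of its assertions are true except the necessity of its continuity criterion, which fails in every degree $d\geq15$, even at generic parameters. The criterion becomes correct when the renormalization polynomial is replaced by the cycle of its factors.

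\smallskip
\noindent{\bf Keywords and phrases}: core entropy, Newton map, renormalization, Hubbard forest, non-crossing partition.

\smallskip
\noindent{\bf AMS(2010) Subject Classification}: 37B40, 37F10, 37F20.
\end{abstract}
\maketitle

\section{Introduction}

Thurston defined the \emph{core entropy} $h(P)$ of a postcritically-finite polynomial as its topological entropy on the Hubbard tree. This carries the entropy theory of interval maps \cite{MT} into the complex plane. The core entropy is continuous on the postcritically-finite polynomials of a given degree, by Tiozzo \cite{Ti} and Dudko--Schleicher \cite{DS} in degree two and by Gao--Tiozzo \cite{GT} in general. Gao \cite{G2} has recently extended it continuously to all polynomials by means of the biaccessibility dimension.

Newton maps $f(z)=z-u(z)/u'(z)$, with $u$ a polynomial, behave differently. Let $\NN$ be the set of postcritically-finite Newton maps of degree $d\geq3$. Lodge, Mikulich and Schleicher \cite{LMS} attached an invariant graph to each $f\in\NN$, and Gao \cite{G1} defined $h(f)$ as the entropy of $f$ on this graph. He showed that the entropy is carried by the renormalizations. The map $f$ has finitely many \emph{small Julia sets} (see Section \ref{sec:small}), and it is called \emph{renormalizable} if there is at least one. On a small Julia set $K$ of period $p$, the map $f^p$ straightens to a polynomial $P_K$, and
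\begin{equation}\label{eq:formula}
h(f)=\max_K h(P_K)/p ,
\end{equation}
with $\max\emptyset=0$. A polynomial $P_K$ attaining the maximum is \emph{entropy-maximal}.

Perturbing $f$ may disconnect $K$. One therefore considers \emph{partial postcritically-finite} polynomials, for which only the non-escaping critical orbits are required to be finite. The monic centered ones of degree $\delta$ form a set $\PP_\delta^{\rm ppf}$, on which $h$ is defined using Hubbard forests.

\begin{conj}[{\cite[Conjecture 1.4]{G1}}]\label{conj}
Let $f\in\NN$.
\begin{enumerate}
\item[(A)] The function $h:\NN\to\R$ is upper semi-continuous at $f$.
\item[(B)] If $f$ is not renormalizable, then $h$ is continuous at $f$.
\item[(C)] If $f$ is renormalizable, then $h$ is continuous at $f$ if and only if $h:\PP_\delta^{\rm ppf}\to\R$ is continuous at some entropy-maximal $P_K$, where $\delta=\deg P_K$.
\end{enumerate}
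\end{conj}

The main theorem of \cite{G1} (Theorem 1.3 there) asserts this for \emph{generic} $f$, that is, when no critical orbit meets $\infty$. The cubic case is Theorem 1.5 there. All our references to \cite{G1} are to its arXiv version.

We compute the limiting behavior of $h$ at every $f$. Let $\KK_f$ be the union of the small Julia sets, and $H\subset\KK_f$ the forest spanned by the orbits of the critical points in $\KK_f$. The \emph{branches} at a point $z$ of a small Julia set $K$ are the components of $K\setminus\{z\}$. Let $c\in\KK_f$ be a critical point in the Julia set, of local degree $k$. If there are $q$ branches at $f(c)$, then there are $kq$ at $c$, in a natural cyclic order. A \emph{splitting} $\Pi$ assigns to every such $c$ a non-crossing partition of its branches into $k$ blocks of $q$ elements each. An arc is \emph{cut} by $\Pi$ if some iterate $f^m$, $m\geq0$, sends an interior point of the arc to such a point $c$, and sends the two germs of the arc at that point into different blocks. The edges of $H$ that are not cut form an invariant forest $H_\Pi$. There are finitely many splittings, and we put
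\[
\mu(f):=\min_\Pi h_{top}(f|_{H_\Pi}).
\]
The empty forest has entropy $0$, and in limits $g\to f$ we allow $g=f$.

\begin{theorem}\label{thm:main}
For every $d\geq3$ and every $f\in\NN$,
\[
\limsup_{\NN\ni g\to f}h(g)=h(f),\qquad \liminf_{\NN\ni g\to f}h(g)=\mu(f).
\]
Every limit value of $h$ at $f$ is the entropy of an invariant union of edges of $H$, so there are only finitely many. In particular, {\rm(A)} and {\rm(B)} hold, and $h$ is continuous at $f$ if and only if $\mu(f)=h(f)$.
\end{theorem}

To compare this with (C), we straighten $f$ itself along a cycle of small Julia sets. This gives a \emph{renormalization cycle} $\bP=(P_0,\dots,P_{p-1})$, whose cyclic compositions are the polynomials $P_K$. It lies in the space $\PP_\bd^{\rm ppf}$ of partial postcritically-finite cycles with the same degrees (Section \ref{sec:systems}).

\begin{theorem}\label{thm:criterion}
Let $f\in\NN$ be renormalizable. Then $h$ is continuous at $f$ if and only if $f$ has a renormalization cycle $\bP$ with $h(\bP)=h(f)$ at which $h:\PP_\bd^{\rm ppf}\to\R$ is continuous.
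\end{theorem}

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item The ``if'' part of {\rm(C)} holds for every $f$.
\item The ``only if'' part holds if each cycle of small Julia sets has at most one member containing Julia critical points. It also holds whenever $d\leq4$.
\item For every $d\geq15$ there is a generic $f\in\NN$, with exactly two Julia critical points, for which the ``only if'' part is false.
\end{enumerate}
\end{theorem}

Part (3) shows that \cite[Theorem 1.3]{G1} itself needs the correction made in Theorem \ref{thm:criterion}. The proof of \cite[Proposition 8.12]{G1} takes a perturbation of $P_K$ to be induced by a perturbation of $f$. But one critical point of $f$ can give rise to several critical points of $P_K$, and in $\PP_\delta^{\rm ppf}$ these can be moved independently. We do not determine the least degree in which (C) fails.

Several ideas below come from earlier work. The separation of bounded and large periods is Gao's, and splittings are a variant of his weak Julia critical markings. For a single polynomial, upper semi-continuity and a formula of this kind for the limit inferior are \cite[Proposition 1.2]{G1}. We give a new proof, valid for cycles, which adapts the lap and horseshoe arguments of interval dynamics \cite{MS,Mis}. Precritical points on arcs are also counted in \cite{DS}, and persistent horseshoes are used in \cite{G2}. At a non-generic parameter the Newton graphs break apart under perturbation. We replace their stability by a locally uniform version of the triviality of the fiber at $\infty$ \cite{DLSS,DrS}, whose proof follows the ``bridge'' argument of \cite{DMRS,DLSS} and uses a fixed point count in the spirit of \cite{RS}. The rescaling in Section \ref{sec:example} follows McMullen \cite{Mc}.

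\medskip\noindent{\bf Organization of the paper.} Section 2 collects background. Section 3 shows that puzzle pieces at $\infty$ shrink uniformly, and reduces the problem to polynomial systems. Section 4 finds the limits of the entropy of such systems. Section 5 realizes every splitting by a perturbation. Section 6 proves the positive results, and Section 7 constructs the counterexample.

\section{Preliminary}

\subsection{Polynomial systems}\label{sec:systems}
A \emph{system} is a map $\bQ$ of a finite disjoint union of planes $\C_j$ that permutes the planes and acts on $\C_j$ as a monic centered polynomial of degree $\delta_j\geq1$. We require the product of the degrees along each cycle to be at least $2$. These are polynomial maps over a mapping schema, as in \cite{Poi,IK}. The systems with given permutation and degrees form an affine space $\PP_\bd$ of dimension $\sum(\delta_j-1)$. The first return maps are monic centered polynomials. So the filled Julia set $K_\bQ$, external rays, and the Green function $G$ have their usual meaning, with $G\circ\bQ=\delta_jG$ on $\C_j$.

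Let $\bQ\in\PP_\bd^{\rm ppf}$, that is, let its bounded critical orbits be finite. Every bounded Fatou component has a center and internal rays. Two points in one component of $K_\bQ$ are joined by a unique regulated arc $[x,y]$; see \cite{DH1} and \cite[Section 5.1]{G1}. Endpoints of regulated arcs and vertices of regulated trees will be Julia points or centers. We have $\bQ([x,y])\supset[\bQ x,\bQ y]$, and an iterate that is locally injective on $[x,y]$ is injective on it.

Let $Z\subset K_\bQ$ be a finite forward invariant set containing the bounded critical points. The arcs $[x,y]$ with $x,y\in Z$ form a \emph{Hubbard forest} $H$, whose vertices are $Z$ and the branch points. Each edge is mapped injectively onto a union of edges. An invariant union of edges with incidence matrix $D$ has entropy $\log^+\lambda(D)$, where $\lambda$ is the spectral radius. We set $h(\bQ):=h_{top}(\bQ|_H)$.

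\subsection{Counting laps}
Write $\|D\|$ for the sum of the entries of $D$.

\begin{lemma}\label{lem:count}
Let $\mathcal A$ be a family of regulated arcs that is closed under taking subarcs, and contains $\bQ(\gamma)$ whenever $\gamma\in\mathcal A$ has no vertex in its interior. Let $D$ be the incidence matrix of the edges belonging to $\mathcal A$. Then every $\gamma\in\mathcal A$ contains at most $CN\max_{j\leq N}(1+\|D^j\|)$ critical points of $\bQ^N$, where $C$ depends only on $H$.
\end{lemma}
\begin{proof}
The vertices on $\gamma$ divide it into edges and at most two end pieces. Apply $\bQ$ to each piece and divide again, $N$ times. An end piece is mapped injectively. If one of its endpoints is a vertex, its image consists of edges and at most one end piece. Hence at every step there are at most two end pieces. They produce a bounded number of new edges, each of which has at most $\|D^j\|$ descendants $j$ steps later. Every critical point of $\bQ^N$ on $\gamma$ corresponds to an endpoint of a final piece.
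\end{proof}

A \emph{turning point} of $\bQ^N$ on an arc is an interior point at which the restriction to the arc is not locally injective. It is a critical point of $\bQ^N$. Let $L_N(\bQ)$ be one plus the largest number of turning points on a regulated arc.

\begin{lemma}\label{lem:laps}
$h(\bQ)=\lim_N\frac1N\log L_N(\bQ)=\inf_N\frac1N\log L_N(\bQ)$.
\end{lemma}
\begin{proof}
We have $L_{N+M}\leq L_NL_M$, so the limit exists and equals the infimum. It is at most $h(\bQ)$ by Lemma \ref{lem:count}, applied to all regulated arcs. Conversely, $L_N$ bounds every entry of the $N$-th power of the incidence matrix.
\end{proof}

Thus $h(\bQ)$ does not depend on $Z$. If $\bQ$ is a single cycle of length $p$, its return polynomials have core entropy $p\,h(\bQ)$.

\subsection{Small Julia sets of Newton maps}\label{sec:small}
Let $f\in\NN$. Its $d$ roots are superattracting, and its only other fixed point $\infty$ is repelling. The closed fixed internal rays join the roots to $\infty$ and form the \emph{channel diagram} $\Delta(f)$. Call a continuum $L$ \emph{free} if $f^q(L)=L$ for some $q\geq1$, and the orbit of $L$ avoids $\Delta(f)$ and contains a critical point. Such an $L$ meets no preimage of $\Delta(f)$, so it lies in a periodic nest of puzzle pieces. The renormalization theory of Newton maps can therefore be stated as follows.

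\begin{proposition}[{\cite[Section 4]{LMS}, \cite[Section 3]{DLSS}, \cite[Section 7]{G1}}]\label{pro:small}
Every free continuum lies in a maximal one. The maximal ones, called the small Julia sets, are finite in number, pairwise disjoint, and permuted by $f$. One of period $p$ is the filled Julia set of a polynomial-like restriction of $f^p$. They are the filled Julia sets of the puzzle renormalizations, and \eqref{eq:formula} holds.
\end{proposition}

Choose disjoint smooth disks around the small Julia sets, with closures avoiding $\Delta(f)$, whose union $\VV$ is the range of a polynomial-like system $f:\UU\to\VV$. For $g$ near $f$ we get a polynomial-like system $g:\UU_g\to\VV$. Its non-escaping set is upper semi-continuous in $g$. We denote it by $\KK(g)$, so that $\KK(f)=\KK_f$.

By the straightening theorem \cite{DH2,IK}, this system is hybrid equivalent to a polynomial system. The straightening is partial postcritically-finite if $g\in\NN$. If $f_n\to f$, the conjugacies $\varphi_n$ can be chosen uniformly quasiconformal. Along a subsequence, then, $\varphi_n\to\varphi$ and the straightenings converge:
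\begin{equation}\label{eq:straight}
\bQ_n\to\bP .
\end{equation}
The map $\varphi$ is conformal on the interior of $\KK_f$, and $\partial\KK_f$ has zero area. So $\bP$ is a straightening of $f$ (compare \cite[Lemma 8.10]{G1}). The cycles of $\bP$ are the renormalization cycles of $f$. We use $\varphi$ to transport arcs, rays and forests between $f$ and $\bP$.

\subsection{Persistence of rays}\label{sec:persist}
We use the following standard facts; see \cite{DH1}, \cite[Appendix B]{GM} and \cite[Section 4]{G1}.

Let $\bQ_n\to\bP$ in $\PP_\bd^{\rm ppf}$, with $\bP$ postcritically-finite. Call $z\in K_\bP$ \emph{stable} if it is an interior point, or a preperiodic Julia point whose orbit contains no critical point. For large $n$, a bounded Fatou component $U$ has a continuation $U_n$, which is mapped with the same degree, and the inverse B\"ottcher maps converge locally uniformly. A stable point $z$ has a continuation $z_n\to z$ in $K_{\bQ_n}$, compatible with the dynamics. For $z\in U$ it is the point of $U_n$ with the same B\"ottcher coordinate. The external and internal rays landing at a stable Julia point $z$ persist: the rays with the same angles are smooth, land at $z_n$, and converge uniformly.

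Likewise, if $f_n\to f$ in $\NN$, then the local degrees at the roots are eventually constant, the inverse B\"ottcher maps converge, and the closed fixed internal rays converge uniformly.

\section{Perturbation of Newton puzzles at infinity}

For $g\in\NN$, let $X(g)$ be the union of $\Delta(g)$ and the closed disks of B\"ottcher radius $1/2$ about the roots. It is forward invariant. Let $X_m(g)$ be the component of $g^{-m}(X(g))$ containing $\infty$. These continua increase with $m$, and their complementary components are called \emph{faces}. Balls are taken in the spherical metric.

\begin{theorem}\label{thm:infinity}
Let $f\in\NN$ and $\eps>0$. There is an $m$ such that, for all $g\in\NN$ close enough to $f$, every face of $X_m(g)$ with $\infty$ on its boundary lies in $B(\infty,\eps)$.
\end{theorem}

\begin{proof}
We may assume that $\ov{B(\infty,\eps)}$ contains no root of $f$. Suppose the statement fails. Then there are $f_n\to f$ and faces of $X_n(f_n)$ that have $\infty$ on their boundary and do not lie in $B(\infty,\eps)$. For $m\leq n$, let $W_m$ be the face of $X_m(f_n)$ containing the chosen one. We write $g=f_n$ and suppress $n$.

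Near $\infty$, each $X_m$ coincides with $\Delta$. Hence for $m\geq1$ it coincides with $g^{-1}(\Delta)$ near each of its poles. The graph $g^{-1}(\Delta)$ divides small disks about the points of $g^{-1}(\infty)$ into sectors, whose germs we call \emph{corners}. There are at most $d(2d-2)$ corners, and $g$ maps each corner at $\infty$ to itself.

The face $W_m$ is simply connected with locally connected boundary. So a Riemann map extends continuously to $\psi_m:\ov\D\to\ov{W_m}$. For $m\geq1$ the corners of $W_m$ correspond to the points of $\partial\D$ sent into $g^{-1}(\infty)$. Let $s_m\geq1$ be the number of corners of $W_m$ at $\infty$.

\emph{Step 1: boundary maps.} The set $g^{-1}(X_m)\setminus X_{m+1}$ is compact and disjoint from $\partial W_{m+1}$. So a collar $\psi_{m+1}(\{r<|z|<1\})$ lies in one component $U$ of $g^{-1}(W_m)$, and $U\subset W_{m+1}\subset W_m$. By reflection we obtain an orientation-preserving covering $\beta_m$ of $\partial\D$ with $g\circ\psi_{m+1}=\psi_m\circ\beta_m$. Its degree satisfies $e_m\leq\deg(g|_U)\leq d$. The $\beta_m$-preimages of the corners of $W_m$ at $\infty$ are exactly the corners of $W_{m+1}$.

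\emph{Step 2: $e_m\leq s_m$.} The map $F=\psi_m^{-1}\circ g\circ\psi_m$ sends $\psi_m^{-1}(U)\subset\D$ properly onto $\D$. By Rouch\'e's theorem, for $r<1$ the equation $F(z)=rz$ has $\deg(g|_U)$ solutions, counted with multiplicity. If they accumulate at $\zeta\in\ov\D$ as $r\to1$, then $\psi_m(\zeta)$ is a fixed point of $g$. The roots are interior to $X$, so $\zeta$ is a corner at $\infty$.

Near such a corner, $F$ extends holomorphically by reflection and fixes $\zeta$. The iterates of its local inverse converge uniformly to $\zeta$ on a half-neighborhood, hence on a full neighborhood. So $F'(\zeta)\neq1$, and at most one solution tends to $\zeta$. Therefore $e_m\leq\deg(g|_U)\leq s_m$.

\emph{Step 3: stabilization.} Let $\pi_m$ be the number of poles in $W_m$, and $\kappa_m$ the number of its corners. Clearly $\pi_{m+1}\leq\pi_m$. If equality holds and $m\geq1$, then a pole on $\partial W_{m+1}$ lies on $\partial W_m$, so each corner of $W_{m+1}$ is a corner of $W_m$. Thus $(\pi_m,\kappa_m)$ is lexicographically non-increasing, and it takes boundedly many values.

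Pass to a diagonal subsequence along which each $(\pi_m,\kappa_m)$ is eventually independent of $n$. We find $m_0\geq1$ with the following property: for every $M>m_0$ and all large $n$, the faces $W_{m_0},\dots,W_M$ have the same corners. Their cyclic order is also the same, since a star in $W_M$ with one leg ending in each corner lies in all these faces.

\emph{Step 4: a boundary path without poles.} Let $S_1,\dots,S_s$ be the common corners at $\infty$, in cyclic order. By Steps 1 and 2 there are at most $s^2$ corners in all. For $m_0\leq m<M$, the map $\beta_m$ sends consecutive corners to consecutive corners at $\infty$, and it sends each $S_i$ to $S_i$. So the number of steps from $S_i$ to $S_{i+1}$, counted among all corners, is congruent to $1$ modulo $s$. These $s$ numbers cannot all be at least $s+1$. Hence some $S_i,S_{i+1}$ are consecutive among all corners.

Let $\alpha_m$ be the boundary path of $W_m$ from $S_i$ to $S_{i+1}$. Then $g\circ\alpha_{m+1}=\alpha_m$ up to reparametrization. Consequently $g^M\circ\alpha_M=g^{m_0}\circ\alpha_{m_0}$ runs monotonically along $\partial W_0$, at most $d^{m_0}$ times.

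\emph{Step 5: shrinking.} The set $\partial X(f)$ is disjoint from the superattracting cycles of $f$. By orbifold expansion \cite[Section 19]{Mil}, it is covered by finitely many open disks $B$ such that the components of $f^{-M}(\ov B)$ have diameters tending to $0$ as $M\to\infty$. By uniform convergence, the boundary loop of $W_0$ is a concatenation of at most $\ell$ paths, each inside one of these disks, with $\ell$ independent of $n$. For fixed $M$ and large $n$, every component of $f_n^{-M}(\ov B)$ lies in a small neighborhood of a component of $f^{-M}(\ov B)$.

Thus $\alpha_M$ consists of at most $(d^{m_0}+1)\ell$ pieces, which are as small as we like if we choose first $M$ and then $n$ large. So we can arrange that $\alpha_M\subset B(\infty,\eps)$. A path in $W_M$ close to $\alpha_M$ then joins $S_i$ to $S_{i+1}$ inside $B(\infty,\eps)\setminus\Delta$. All the fixed rays leave this ball, so they separate distinct corners at $\infty$ within it. Hence $s=1$, and $\alpha_M$ is the whole boundary of $W_M$. As $W_M$ contains no root, it lies in $B(\infty,\eps)$. This is a contradiction.
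\end{proof}

\begin{corollary}\label{cor:periods}
Given $q_0$, if $g\in\NN$ is close enough to $f$, then every small Julia set of $g$ of period at most $q_0$ lies in $\KK(g)$.
\end{corollary}
\begin{proof}
Otherwise there are $f_n\to f$ and small Julia sets $K_n\not\subset\UU_{f_n}$ of a fixed period $q$, converging in the Hausdorff metric to a continuum $L$. Then $f^q(L)=L$, and the orbit of $L$ contains a critical point. It avoids the basins of the roots, because a fixed neighborhood of each root lies in a root basin of $f_n$.

Suppose the orbit of $L$ contains $\infty$. Choose $\eps$ so that, for large $n$, the only point whose $f_n^q$-orbit stays in $B(\infty,\eps)$ is $\infty$. Take $m$ from Theorem \ref{thm:infinity}. The map $f_n^m$ is injective on a fixed ball about $\infty$, so $X_m(f_n)$ coincides with $\Delta(f_n)$ on a fixed ball. Since the channel diagrams converge uniformly, every face that comes close enough to $\infty$ has $\infty$ on its boundary. Therefore some member of the cycle of $K_n$ lies in such a face, and so in $B(\infty,\eps)$. This is impossible.

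Thus $L$ is free, and $L\subset\KK_f$ by Proposition \ref{pro:small}. This contradicts $K_n\not\subset\UU_{f_n}$.
\end{proof}

\begin{proposition}\label{pro:reduce}
Let $f_n\to f$ in $\NN$, and let $\bQ_n$ be a straightening of $f_n:\UU_{f_n}\to\VV$. Then $h(f_n)-h(\bQ_n)\to0$. If $f$ is not renormalizable, then $h(f_n)\to0$.
\end{proposition}
\begin{proof}
Both entropies are maxima of $h(P_L)/q$, where $L$ has period $q$ and $P_L$ straightens $f_n^q$ at $L$. For $h(f_n)$, the set $L$ runs over the small Julia sets of $f_n$. For $h(\bQ_n)$, it runs over the periodic components of $\KK(f_n)$ whose cycle contains a critical point. In both cases $\deg P_L\leq2^{2d-2}$. So the terms with $q>q_0$ are at most $(2d-2)\log2/q_0$.

It remains to see that the terms with $q\leq q_0$ agree for large $n$. A small Julia set of such a period lies in a component of $\KK(f_n)$, by Corollary \ref{cor:periods}. That component is periodic and its orbit avoids $\Delta(f_n)$, so it is free, and the two sets coincide by maximality. Conversely, a component of the stated kind with period at most $q_0$ is free. It therefore lies in a small Julia set of period at most $q_0$, which we have just seen to be a component.
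\end{proof}

\section{Limits of the entropy function: polynomial systems}

In this section $\bP$ is a postcritically-finite system with a Hubbard forest $H$, and $\bQ_n\to\bP$ in $\PP_\bd^{\rm ppf}$. We write $K_n$ and $G_n$ for the filled Julia set and the Green function of $\bQ_n$.

Splittings, cut arcs, $H_\Pi$ and $\mu(\bP)$ are defined as in the introduction. Between two consecutive elements of a block there lie only whole blocks, so their positions differ by $1$ modulo $q$. Hence each block at $c$ maps bijectively to the set of branches at $\bP(c)$.

\subsection{Separating lines}
Stable points are dense in every regulated arc. This is clear where the arc meets the interior of $K_\bP$. By expansion, an arc in the Julia set contains two precritical points, so an iterate maps a subarc onto an edge contained in the Julia set. On the union of such edges $\bP$ is an expanding Markov map. Hence some point of the arc lands on a periodic point that is not a vertex, and this point is stable.

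A \emph{line} through a stable Julia point $z$ consists of $z$ and two external rays landing at it. If $z$ lies in a Fatou component $U$ and is not its center, a \emph{line} through $z$ consists of:
a short arc of the B\"ottcher circle through $z$; the segments of internal rays from its ends to two stable points of $\partial U$; and an external ray landing at each of these two points.

Let $T$ be a regulated tree, and $z$ a stable interior point of an edge, not a center. Then some line crosses $T$ at $z$ and meets it nowhere else. Lines chosen in this way for different edges can be made disjoint, because stable points are dense in $\partial U$ and $T\cap\partial U$ is finite. By Section \ref{sec:persist}, a line $\Gamma$ has a continuation $\Gamma_n\to\Gamma$ with two properties:
\begin{enumerate}
\item[(L1)] $\Gamma_n\cap K_n$ is either $\{z_n\}$ or a closed crosscut of $U_n$ through $z_n$;
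\item[(L2)] on any subarc of $\Gamma_n$, the function $G_n$ is maximal at an endpoint.
\end{enumerate}

For stable points $x,y$, consider whether $x_n$ and $y_n$ lie in one component of $K_n$. This depends only on the Fatou components or Julia points involved, and there are countably many of those. Pass to a diagonal subsequence along which the answer is eventually constant for each pair, and write $x\sim y$ if it is positive. This is an equivalence relation, and $x\sim y$ implies $\bP x\sim\bP y$.

Call a regulated arc \emph{intact} if all stable points in its interior are equivalent. If an arc has no critical point in its interior, then the stable points inside its image come from stable points. So the intact arcs satisfy the hypotheses of Lemma \ref{lem:count}. The intact edges form an invariant forest $H_\sim$, with incidence matrix $D$.

\subsection{The limit of the entropies}

\begin{proposition}\label{pro:limit}
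Along this subsequence, $h(\bQ_n)\to h_{top}(\bP|_{H_\sim})$.
\end{proposition}

\begin{proof}
\emph{Lower bound.} Suppose $\lambda(D)>1$. Choose an intact edge $e$ with $\limsup_N\frac1N\log(D^N)_{ee}=\log\lambda(D)$, and fix $N$ with $a:=(D^N)_{ee}\geq3$. Let $e_1,\dots,e_a$ be the subarcs of $e$, in order, that $\bP^N$ maps homeomorphically onto $e$. Each contains infinitely many periodic points. Choose periodic points $x\in e_1$ and $y\in e_a$ whose orbits contain no vertex. For $1<i<a$, let $x^i,y^i\in e_i$ be their preimages.

All these points are stable Julia points, and they are equivalent. The lines through them show that, for large $n$, their continuations lie on $[x_n,y_n]$ in the same order. So $[x_n,y_n]$ contains $a-2$ disjoint arcs whose images under $\bQ_n^N$ cover it. Hence $L_{Nk}(\bQ_n)\geq(a-2)^k$ for all $k$, and $h(\bQ_n)\geq\frac1N\log(a-2)$ by Lemma \ref{lem:laps}. This gives $\liminf h(\bQ_n)\geq\log\lambda(D)$.

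\emph{Upper bound.} Fix $N$. Take an arc in $K_n$ with the largest possible number of turning points of $\bQ_n^N$, and list them in order as $t^1_n,\dots,t^r_n$. To bound $\limsup_nL_N(\bQ_n)$, we may assume that $r$ is constant and that $t^i_n\to t^i$. Each $t^i$ is a critical point of $\bP^N$. Put $x=t^1$ and $y=t^r$.

A line through a stable point of $(x,y)$ separates $t^1_n$ from $t^r_n$. By (L1), the continuation of that point lies in the component of $K_n$ containing them. So $[x,y]$ is intact.

We claim that each $z=t^i$ lies in $[x,y]$. If not, choose a line $\Gamma$ across the arc that joins $z$ to $[x,y]$, separating $z$ from $x$ and $y$. The arc $[t^1_n,t^r_n]$ meets $\Gamma_n$ both before and after $t^i_n$.

Suppose first that $z$ is a Julia point. By (L1), the two meeting points lie in the closure of a Fatou component $U_n$, so $t^i_n\in U_n$. Being a critical point of $\bQ_n^N$, it is the center of $U_n$. But this center converges to the center of $U$, not to $z$.

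Suppose next that $z$ is the center of a component $U$, so that $t^i_n$ is the center of $U_n$. Choose $\Gamma$ through a point of $U$, with its circular arc subtending less than $1/\deg(\bP^N|_U)$ of a full turn. The two internal rays along which the arc leaves $t^i_n$ both meet $\Gamma_n$. They therefore have distinct images under $\bQ_n^N$, and $t^i_n$ is not a turning point. This proves the claim.

At most one of the $t^i_n$ tends to a given center. At most $C'$ of them tend to a given Julia point, where $C'$ is the product of the local degrees of the Julia critical points of $\bP$. By Lemma \ref{lem:count},
\[
\limsup_nL_N(\bQ_n)\leq1+C'CN\max_{j\leq N}(1+\|D^j\|).
\]
Now use $h(\bQ_n)\leq\frac1N\log L_N(\bQ_n)$ and let $N\to\infty$.
\end{proof}

\subsection{The splitting determined by a perturbation}

\begin{proposition}\label{pro:splitting}
There is a splitting $\Pi$ with $H_\Pi\subset H_\sim$.
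\end{proposition}

\begin{proof}
On each edge that is not intact, choose two inequivalent stable points. We may take them to be Julia points or centers. Let $S$ be the union of their orbits and the orbits of the Fatou critical points. It is a finite invariant set of stable points. It suffices to find $\Pi$ such that $x\sim y$ whenever $x,y\in S$ and $[x,y]$ is not cut.

For stable $x,y$ in one plane, put
\[
\rho_n(x,y):=\inf_\gamma\max_\gamma G_n ,
\]
where $\gamma$ runs over the paths from $x_n$ to $y_n$. This function satisfies the ultrametric inequality. It vanishes exactly when $x_n$ and $y_n$ lie in one component of $K_n$.

\emph{Cells.} In each plane take a regulated tree whose vertices include the points of $S$, the critical values, and one point from every branch at every Julia critical value. Let $T$ be the union of these trees. Choose disjoint lines, one across each edge of $T$. They divide the planes into closed cells, one around each vertex.

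The preimages of these lines cross the edges of $\bP^{-1}(T)$, and divide the planes into cells around its vertices. For large $n$ the continued lines form the same pattern, and $\bQ_n$ maps the cell of a vertex $a$ onto the cell of $\bP(a)$ with degree $\deg_a\bP$. By (L2), in computing $\rho_n$ between two points of a cell we need only use paths in that cell.

\emph{The splitting.} Let $c\in\C_j$ be a Julia critical point of degree $k$. The cell of $\bP(c)$ is bounded by $q$ lines, one for each branch. Let $y^1,\dots,y^q$ be their crossing points with $T$. Given $\eta>0$, there is a tree $Y$ in the continued cell that joins the points $y^l_n$, avoids the critical values of $\bQ_n$, and satisfies
\[
G_n<\rho_n(y^l,y^{l'})+\eta\quad\text{on the path in $Y$ from $y^l_n$ to $y^{l'}_n$.}
\]
To construct it, go through the numbers $t=\rho_n(y^l,y^{l'})+\eta$ in increasing order. In each component of $\{G_n<t\}$ within the cell, extend the forest built so far to a tree containing all the $y^l_n$ in that component.

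The preimage of $Y$ in the cell of $c$ consists of $k$ disjoint trees. Each contains $q$ of the $kq$ continued crossing points on the boundary of that cell. This defines a non-crossing partition of the branches at $c$ into blocks of size $q$. Let $\eta\to0$ along a sequence on which the partition is constant, and then pass to a subsequence in $n$. We obtain a splitting $\Pi$ such that
\begin{equation}\label{eq:local}
\delta_j\,\rho_n(s,s')\leq\rho_n(\bP s,\bP s')
\end{equation}
whenever $s,s'$ are crossing points on the cell of $c$ that belong to the same block.

Lifting paths shows that \eqref{eq:local} also holds for any two crossing points on the cell of a non-critical vertex in $\C_j$. It holds too when $s\in S$ and $s'$ is a crossing point on the cell of $s$, because $s_n$ is the only preimage of $(\bP s)_n$ in that cell.

\emph{Conclusion.} Let $M_j$ be the maximum of $\rho_n(x,y)$ over the uncut arcs $[x,y]\subset\C_j$ with $x,y\in S$, or $0$ if there are none. By the ultrametric inequality we may restrict to arcs with no Fatou critical point in their interior. On such an arc $\bP$ is injective, since the branches in one block have distinct images. The image is again an uncut arc with endpoints in $S$.

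Divide $[x,y]$ at its crossing points. Then \eqref{eq:local} applies to the endpoints $s,s'$ of each piece. Every path from $(\bP x)_n$ to $(\bP y)_n$ meets the continuations of all lines that cross $[\bP x,\bP y]$. So (L2) gives $\rho_n(\bP s,\bP s')\leq\rho_n(\bP x,\bP y)$. It follows that $\delta_jM_j\leq M_{j'}$, where $\C_{j'}=\bP(\C_j)$. Going around each cycle gives $M_j=0$ for all $j$, as required.
\end{proof}

\section{Realization of splittings}

In this section $F$ is either a map in $\NN$ or a postcritically-finite system. For systems, $\KK(g)$ denotes the filled Julia set. In both cases we take $\VV$ to be bounded by equipotentials.

\begin{proposition}\label{pro:realize}
Let $\Pi$ be a splitting. There is a sequence $g_n\to F$, in $\NN$ or in $\PP_\bd^{\rm ppf}$ respectively, with the following property. Let $x,y$ lie in branches at a Julia critical point that belong to different blocks, and let $x_n,y_n\in\KK(g_n)$ converge to $x,y$. Then $x_n$ and $y_n$ lie in different components of $\KK(g_n)$ for large $n$.
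\end{proposition}

We will repeatedly use Rouch\'e's theorem in several variables. If a holomorphic map between spaces of the same dimension has an isolated zero, then every uniformly close holomorphic map has an isolated zero nearby.

\subsection{Equations in parameter space}\label{sec:equations}
For a system, the parameter space is $\PP_\bd$, and all critical points are called \emph{free}. For a Newton map, we use the monic polynomials $u$ of degree $d$ that vanish at two chosen roots of $F$. The free critical points are then the $d-2$ zeros of $u''$. The remaining critical points are roots, which are fixed. In both cases the dimension $\nu$ of the parameter space equals the number of free critical points, counted with multiplicity. Let $\BB$ be a small ball about $F$, which we shrink as needed.

Let $c_1,\dots,c_r$ be the Julia critical points in $\KK(F)$, with local degrees $k_i$ and images $v_i$. Number them so that the orbit of $v_i$ contains $c_j$ only if $j>i$. Let $O$ be the union of the orbits of the $c_i$. By the versal unfolding of $\zeta^k$ \cite[Section 8]{AGV}, near $c_i$ we can write
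\[
g=A_{i,g}\circ\zeta_{i,g},\qquad A_{i,F}=v_i+\zeta^{k_i}.
\]
Here $\zeta_{i,g}$ is a local coordinate, $A_{i,g}$ is a monic centered polynomial of degree $k_i$, and both are holomorphic in $g\in\BB$.

Define $z(g)$ for $z\in O$ as follows. If $z$ is periodic, take its continuation. If $z=c_i$, take $\zeta_{i,g}^{-1}(0)$. Otherwise take the $g$-preimage of $(Fz)(g)$ near $z$. Put
\[
\Phi_i(g):=A_{i,g}-v_i(g)-\zeta^{k_i}\in\C^{k_i-1}.
\]
Let $\hat g$ equal $v_i(g)+\zeta_{i,g}^{k_i}$ near $c_i$, and equal $g$ near the other points of $O$. Then $\hat g$ maps the points $z(g)$ as $F$ maps $O$, with the same local degrees. Moreover $\hat g=g$ near $c_i$ exactly when $\Phi_i(g)=0$.

Every other free critical point $c$ of $F$ satisfies a relation $F^a(c)=F^b(c)$ with $a<b$. Take the elementary symmetric functions of the numbers $g^a(z)-g^b(z)$, computed in a local coordinate, where $z$ runs over the free critical points of $g$ near $c$. Together these form a holomorphic map $\Theta_0$ with $\nu-\sum(k_i-1)$ components.

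All zeros of $(\Theta_0,\Phi_1,\dots,\Phi_r)$ are postcritically-finite. By Thurston rigidity \cite{DH3,Poi} there are only countably many such parameters. A countable analytic set is discrete, so $F$ is an isolated zero.

\subsection{Rays and marked points}
Between two adjacent branches at a point of $O$ there lands exactly one external ray. In the Newton case we modify these rays. In the logarithmic B\"ottcher coordinate of the straightening, a ray is a horizontal half-line. Tilt these half-lines about their endpoints, using one slope for all rays that fall into the same cycle. Choose the slope so that the cycle passes through a repelling periodic point of $F$ in $\UU\setminus\KK_F$. Such points exist near every small Julia set, since the Julia set of $F$ is connected \cite{Sh}.

The tilted rays land at the same points and between the same branches. They are mapped to each other as before, and they are pairwise disjoint near $O$. Pulling the periodic points back along the rays gives, on each ray $R$, \emph{marked points} $w_{R,m}$ that tend to the landing point. Their orbits are finite and contain no critical point. For a system we keep the rays unchanged, and pull back any chosen points on them.

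There is a holomorphic motion $\tau_g$ of a neighborhood of $O$ such that
\[
\tau_F={\rm id},\qquad \hat g\circ\tau_g=\tau_g\circ F,\qquad \tau_g(z)=z(g)\quad(z\in O).
\]
Indeed, define it on a fundamental annulus of each cycle in $O$, spread it by the dynamics, and lift it to the other points of $O$. In the Newton case, we let it send the marked points in the fundamental annuli to their continuations.

Choose short terminal arcs of the periodic rays, and lift them to the other rays. Call these arcs \emph{tails}. Suppose that $\Phi_j(g)=0$ for all $j>i$. Then $g=\hat g$ along the orbit of $v_i$, which has two consequences.
\begin{enumerate}
\item[(T1)] The moved tails at $v_i$ meet $\KK(g)$ at most in $v_i(g)$. Indeed, each of their other points is eventually mapped close to a fixed compact set disjoint from $\KK(F)$.
\item[(T2)] In the Newton case, the moved marked points on these tails fall onto repelling cycles of $g$ without meeting a critical point.
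\end{enumerate}

Let $b,b'$ be consecutive elements of a block at $c_i$. If the ray $R$ following $b$ differs from the ray $R'$ preceding $b'$, call $R$ and $R'$ \emph{partners}. Partners have the same image. Two branches in different blocks are separated by the crosscut $R\cup\{c_i\}\cup R'$ of $\VV$ formed by some pair of partners.

Fix $\eps>0$. We say that $g$ is \emph{split at $c_i$} if each such crosscut can be changed inside $B(c_i,\eps)$ into a path disjoint from $\KK(g)$. This is an open condition on $g$. It suffices to find, for each $\eps$, maps in $\NN$ or $\PP_\bd^{\rm ppf}$ arbitrarily close to $F$ that are split at every $c_i$. Indeed, for small $\eps$ the changed path still separates points near $x$ from points near $y$, as one sees from intersection numbers modulo $2$.

We take the tails so short that they lie well inside the balls $B(c_i,\eps)$. We take $\BB$ so small that $\KK(g)$ avoids the rest of the rays, and also fixed small disks about the outer ends of the tails.

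\subsection{Local models}
Fix $i$ and put $k=k_i$. For a ray $R$ at $v_i$, let $\sigma_{R,m}(g)$ be the part of the moved tail from its outer end to $\tau_g(w_{R,m})$.

\begin{lemma}\label{lem:model}
For large $m$ there are monic centered polynomials $B_{m,g}$ of degree $k$, holomorphic in $g\in\BB$, with the following properties.
\begin{enumerate}
\item The critical values of $B_{m,g}$ are among the points $\tau_g(w_{R,m})$.
\item $B_{m,g}-v_i(g)\to\zeta^k$ as $m\to\infty$, uniformly in $g$.
\item For partners at $c_i$ with image $R$, consider the two lifts of $\sigma_{R,m}(g)$ by $B_{m,g}\circ\zeta_{i,g}$ that start near the outer ends of their tails. These lifts have the same endpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $g=F$. Extend the $q$ tails at $v_i$ to arcs going to $\infty$, disjoint except at $v_i$. Slit the plane along the parts from $w_{R,m}$ to $\infty$. Take one copy of the slit plane for each block, and label its $q$ sectors by the branches in that block. For each ray at $c_i$, lying between adjacent branches $b$ and $b^+$, glue the bank of the slit following the sector $b$ to the bank preceding the sector $b^+$.

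This gives a $k$-sheeted cover that is totally ramified over $\infty$. The lifted slits labelled by partners are the two banks of one slit in one sheet, so they share their tip. The points over the tips correspond to the $k(q-1)+1$ regions into which the $k$ non-crossing polygons of the partition divide a disk. So the total ramification in the plane is $kq-k(q-1)-1=k-1$. The cover has genus zero, and it is therefore a polynomial.

Normalize it to be monic and centered. We are still free to precompose with a $k$-th root of unity. Use this to make the labels of the lifted slits near $\infty$ agree with those for $v_i+\zeta^k$.

As $g$ varies in the ball $\BB$, the points $\tau_g(w_{R,m})$ move holomorphically and remain distinct. So the cover deforms to a holomorphic family with the same ramification, which gives (1). A monic centered polynomial whose critical values are all close to $v$ is close to $v+\zeta^k$, which gives (2). By (2) and the normalization, (3) holds at $F$ for large $m$. It persists along the isotopy $\tau_g$.
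\end{proof}

\subsection{Solving the equations}
\begin{proof}[Proof of Proposition \ref{pro:realize}]
For $i=0,\dots,r$ we construct $g_i\in\BB$ and a holomorphic germ $\Theta_i$ at $g_i$, with $\nu-\sum_{j>i}(k_j-1)$ components, such that:
\begin{enumerate}
\item[(a)] $g_i$ is an isolated zero of $(\Theta_i,\Phi_{i+1},\dots,\Phi_r)$;
\item[(b)] $g_i$ is split at $c_1,\dots,c_i$;
\item[(c)] if $g$ is near $g_i$ and $\Theta_i(g)=0$, then each free critical point of $g$ that is not near $c_{i+1},\dots,c_r$ has a finite orbit or, for a system, escapes.
\end{enumerate}
We start with $g_0=F$ and $\Theta_0$.

Suppose $g_{i-1}$ is given. Replace the equation $\Phi_i(g)=0$ by $A_{i,g}=B_{m,g}$. By Lemma \ref{lem:model}(2), this is an arbitrarily small perturbation when $m$ is large. So the new equations have an isolated solution $g_i$, as close to $g_{i-1}$ as we wish. It is still split at $c_1,\dots,c_{i-1}$. By (T1) and Lemma \ref{lem:model}(3), it is split at $c_i$.

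For a system, let $\Theta_i(g)=(\Theta_{i-1}(g),A_{i,g}-B_{m,g})$. The critical points of $g_i$ near $c_i$ escape by (T1). This is an open condition, so (c) holds.

For a Newton map, (T2) shows that the critical values of $B_{m,g_i}$ have holomorphic continuations as preperiodic points of $g$, for $g$ near $g_i$. Deform $B_{m,g_i}$ to a family $B^*_g$ with these critical values and the same ramification. Let $\Theta_i(g)=(\Theta_{i-1}(g),A_{i,g}-B^*_g)$. Then (c) holds. On the set where $\Phi_{i+1}=\dots=\Phi_r=0$ we have $B^*_g=B_{m,g}$, so (a) holds too.

The map $g_r$ has the required properties.
\end{proof}

\section{Continuity of the entropy function}

\begin{theorem}\label{thm:systems}
Let $\bP$ be a postcritically-finite system with a Hubbard forest $H$. Every limit value of $h:\PP_\bd^{\rm ppf}\to\R$ at $\bP$ is the entropy of an invariant union of edges of $H$. The largest limit value is $h(\bP)$ and the smallest is $\mu(\bP)$.
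\end{theorem}
\begin{proof}
By Propositions \ref{pro:limit} and \ref{pro:splitting}, every limit value has the stated form and lies in $[\mu(\bP),h(\bP)]$. The constant sequence gives $h(\bP)$.

Take a minimizing splitting $\Pi$ and the sequence from Proposition \ref{pro:realize}. Suppose an edge is cut at a point $z$. Choose stable points of the edge close to $z$, one on each side. An iterate sends them to stable points in different blocks, which are inequivalent. So the edge is not intact. Hence $H_\sim\subset H_\Pi$, and by Proposition \ref{pro:limit} the corresponding limit value is at most $\mu(\bP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The non-renormalizable case is contained in Proposition \ref{pro:reduce}. Otherwise, let $f_n\to f$ and pass to a subsequence satisfying \eqref{eq:straight}. Then $h(\bP)=h(f)$ and $\mu(\bP)=\mu(f)$. By Proposition \ref{pro:reduce}, the sequences $h(f_n)$ and $h(\bQ_n)$ have the same limit values. By Theorem \ref{thm:systems}, these have the stated form and lie in $[\mu(f),h(f)]$.

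Now let $f_n$ be given by Proposition \ref{pro:realize} for a minimizing splitting. Since the conjugacies $\varphi_n$ converge, the sequence $\bQ_n$ has the same separation property. The last paragraph of the preceding proof shows that $\mu(f)$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Splittings can be chosen independently on the different cycles. So $\mu(f)=\max\mu(\bP)$ and $h(f)=\max h(\bP)$, where $\bP$ runs over the renormalization cycles. Since $\mu(\bP)\leq h(\bP)$, we have $\mu(f)=h(f)$ exactly when $\mu(\bP)=h(\bP)=h(f)$ for some cycle. Now apply Theorems \ref{thm:main} and \ref{thm:systems}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1) and (2)]
Let $\bP$ be a cycle of length $p$, and $P$ one of its return polynomials. Composition is continuous, preserves partial postcritical finiteness, and multiplies the entropy by $p$. So continuity at $P$ implies continuity at $\bP$. With Theorem \ref{thm:criterion}, this proves (1).

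Suppose that all Julia critical points of $\bP$ lie in the plane of $P$. Then $P$ and $\bP$ have the same Julia critical points, with the same local degrees, and hence the same splittings. Choose a Hubbard forest of $\bP$ whose vertices include the critical points of $P$. An edge in the plane of $P$ is cut for $P$ exactly when it is cut for $\bP$. Hence $\mu(P)=p\,\mu(\bP)$, and continuity at $\bP$ implies continuity at $P$. This proves the first assertion of (2).

If $d\leq4$, there are at most two free critical points. So a cycle $\bP$ not covered by the last paragraph has no Fatou critical point. Then every iterate is injective on every uncut edge, and $\mu(\bP)=0$. Continuity at $\bP$ forces $h(P)=p\,h(\bP)=0$, and then $h$ is continuous at $P$ by Theorem \ref{thm:systems}.
\end{proof}

\section{A counterexample}\label{sec:example}

\subsection{A cycle of two polynomials}
We use Poirier's realization theorem \cite[Theorem B]{Poi}. Consider a finite union of trees with a map on the vertices, local degrees, and angles between edges. It is the Hubbard forest of a postcritically-finite system if the following conditions hold.
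\begin{itemize}
\item Each tree contains a critical vertex, and adjacent vertices have distinct images in one tree.
\item Angles are multiplied by the local degree.
\item At a periodic Julia vertex with $m$ edges, the angles are multiples of $1/m$.
\item No two periodic Julia vertices remain adjacent under all iterates.
\end{itemize}
At a periodic Julia vertex the edges correspond bijectively to the branches \cite[Theorem 3.2]{Poi}. At any Julia vertex, the angles record the cyclic positions of the branches containing the edges.

Let $T$ be the tree with central edges $[c,o]$ and $[o,\beta]$, and with further edges
\[
A_i=[c,a_i],\qquad B_i=[\beta,w_i],\qquad C_i=[w_i,b_i]\qquad(i=1,2,3,4).
\]
Take two copies of $T$, numbered $0$ and $1$. Map each to the other by
\[
o\mapsto o,\qquad c\mapsto\beta\mapsto\beta,\qquad w_i\mapsto b_i\mapsto a_i\mapsto w_i .
\]
The local degree is $2$ at $o$, $c$ and the $w_i$. At $b_1$ in copy $0$ it is $d-14$, where $d\geq15$. At all other vertices it is $1$.

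The angles at $o$ and $w_i$ are $1/2$. At $\beta$ and $c$ we measure angles from the edge leading to $o$. At $\beta$, the edge $B_i$ has angle $i/5$. At $c$, the edge $A_i$ has angle $n_i/10$, where
\[
(n_1,n_2,n_3,n_4)=\begin{cases}(1,\ 2,\ -2,\ -1)&\text{in copy }0,\\(1,\ -3,\ 3,\ -1)&\text{in copy }1.\end{cases}
\]
Since $n_i\equiv i\pmod5$, Poirier's conditions hold. We obtain a cycle $\bP=(P_0,P_1)$ of degrees $d-8$ and $7$. Its Julia critical points are the two copies of $c$.

\begin{lemma}\label{lem:example}
We have $\mu(\bP)=h(\bP)>0$, but $\mu(P_1\circ P_0)=\mu(P_0\circ P_1)=0$.
\end{lemma}
\begin{proof}
Let $T_0=[c,\beta]$. Each central edge maps homeomorphically onto $[o,\beta]$, and
\[
A_i\mapsto B_i,\qquad B_i\mapsto B_i\cup C_i,\qquad C_i\mapsto A_i\cup T_0\cup B_i\cup C_i .
\]
The incidence matrix of $A_i,B_i,C_i$ is primitive, with characteristic polynomial $t^3-2t^2-1$. Let $\lambda>2$ be its leading root. Then $h(\bP)=\log\lambda$. For each $i$, the two copies of the arc $[a_i,b_i]$ form an invariant forest of entropy $\log\lambda$.

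There are ten branches at $c$. Number them modulo $10$ so that the branch containing $o$ is $0$ and the branch containing $A_i$ is $n_i$. A splitting divides them into two intervals of length five. The block containing $0$ is $\{j-4,\dots,j\}$ for some $j\in\{0,\dots,4\}$, chosen separately in each copy.

In copy $0$, this block contains both $A_1$ and $A_2$ if $j\geq2$, and both $A_3$ and $A_4$ if $j\leq2$. In copy $1$, it contains $A_1$ if $j\geq1$ and $A_2$ if $j\leq1$. It also contains $A_3$ if $j\geq3$ and $A_4$ if $j\leq3$. So for every splitting there is an $i$ such that $A_i$ lies in the block of $o$ in both copies. Then no edge of $[a_i,b_i]$ is cut. Hence $\mu(\bP)=\log\lambda$.

Now let $P=P_{1-j}\circ P_j$ with $j\in\{0,1\}$. The tree $P_j^{-1}(T)$, with the preimages of the vertices of $T$ as its vertices, is a Hubbard forest for $P$. Each $C_i$ has an interior point $c_i$ with $P_j(c_i)=c$. These are four distinct Julia critical points of $P$.

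Any two distinct branches at a critical point are separated by some partition into intervals of equal length $q$. So there is a splitting for $P$ that separates the two germs of $C_i$ at $c_i$, for all four $i$ at once. Every edge of $P_j^{-1}(T)$ is mapped by $P_j$ onto an edge of $T$. Either that edge lies in $T_0$, or all its high iterates cover some $C_i$. In the second case the original edge is cut. Thus all uncut edges are mapped into $T_0$, where the entropy is zero.
\end{proof}

\subsection{Embedding in a Newton map}

\begin{proposition}\label{pro:embed}
Let $\bP=(P_0,P_1)$ be a postcritically-finite cycle of degrees $a,b\geq2$. There is a generic postcritically-finite Newton map of degree $a+b+1$ with exactly one renormalization cycle, namely $\bP$ with identity maps inserted. All its critical points outside the small Julia sets are roots.
\end{proposition}

\begin{proof}
Put $\delta_0=a$ and $\delta_1=b$, and read indices modulo $2$.

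\emph{The family.} Let $u_0,u_1$ be monic centered polynomials close to $z^a,z^b$. Define $u$ by $u'(z)=u_0(z)u_1(z-1)$ and $u(\xi)=0$, where $\xi$ is the zero of $u''$ near $a/(a+b)$. Let $g$ be the Newton map of $u$, and let $g_*$ correspond to $(u_0,u_1)=(z^a,z^b)$.

For $g_*$ we have $u(0)\neq0$ and $u(1)\neq0$, since $u'$ has constant sign on $(0,1)$. So the roots are simple and the degree is $a+b+1$. The critical points of $g_*$ are the roots, and the poles $0$ and $1$, which have local degrees $a$ and $b$.

The root $\xi$ has local degree $3$. Its two fixed rays form a Jordan curve $\Gamma$ through $\infty$. Its rays of angles $1/3$ and $2/3$ lie on opposite sides of $\Gamma$. They land at poles, since $g_*$ is injective near $\infty$. Hence $\Gamma$ separates $0$ from $1$.

Near the pole $i\in\{0,1\}$, write $1/g=A_{i,g}\circ\zeta_{i,g}$ as in Section \ref{sec:equations}, with $A_{i,g_*}=\zeta^{\delta_i}$. We claim that $(u_0,u_1)\mapsto(A_{0,g},A_{1,g})$ is a local biholomorphism. Indeed, $1/g=\omega_g(z)\,u_i(z-i)$ with $\omega_g$ holomorphic and non-zero near $i$. Differentiating at $g_*$ gives
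\[
\dot A_i\circ\zeta_{i,g_*}\equiv\omega_{g_*}\,\dot u_i(z-i)\pmod{(z-i)^{\delta_i-1}}.
\]
Since $\deg\dot u_i\leq\delta_i-2$, the derivative is injective. The dimensions agree, so the claim follows.

\emph{Rescaling.} For each $i$, choose a backward orbit of the pole $i+1$ under $g_*$ that converges to $\infty$. The critical values of $g_*$ are fixed points, so the inverse branches along these orbits are univalent. They are defined on a fixed disk for all $g$ near $g_*$.

Let $m_0=m$ and $m_1=2m$. Put $\chi_i=1/(g^{-m_i}\circ\zeta_{i+1,g}^{-1})$, using these branches. It is univalent on a fixed disk about $0$, holomorphic in $g$, and tends to $0$ uniformly as $m\to\infty$. Choose non-vanishing holomorphic functions $r_0,r_1$ of $g$ with
\[
r_i^{\delta_i}=\chi_i'(0)\,r_{i+1}\qquad(i=0,1).
\]
Then $r_0^{ab-1}=\chi_0'(0)^b\chi_1'(0)$, and similarly for $r_1$. So both tend to $0$ uniformly.

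For $\bQ=(Q_0,Q_1)$ near $\bP$, consider the equations in $g$
\[
A_{i,g}(\zeta)=\chi_i(0)+r_i^{\delta_i}\,Q_i(\zeta/r_i)\qquad(i=0,1).
\]
The right sides are monic and centered, and tend to $\zeta^{\delta_i}$ uniformly. So for large $m$ there is a unique solution $g=g_m(\bQ)$ near $g_*$. It is holomorphic in $\bQ$ and tends to $g_*$.

In the coordinates $\zeta_{i,g}/r_i$, the iterate $g^{m_i+1}$ near the pole $i$ becomes $\eta_i\circ Q_i$, where
\[
\eta_i(w)=r_{i+1}^{-1}\,\chi_i^{-1}\bigl(\chi_i(0)+\chi_i'(0)\,r_{i+1}w\bigr).
\]
By Koebe's theorem, $\eta_i\to{\rm id}$ locally uniformly on $\C$, uniformly in $\bQ$.

Express all critical orbit relations of $\bP$ by symmetric functions, as we did for $\Theta_0$. This gives $a+b-2$ equations in $\bQ$, with an isolated solution at $\bP$. The same equations for $(\eta_0\circ Q_0,\eta_1\circ Q_1)$ therefore have solutions $\bQ_m\to\bP$. The Newton map $f=g_m(\bQ_m)$ is postcritically-finite and generic.

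On fixed large disks, the rescaled maps form polynomial-like systems converging to $\bP$. As in \eqref{eq:straight}, along a subsequence their straightenings converge to $\bP$, after an affine conjugation. They satisfy the equations above, so they equal $\bP$ for large $m$ in this subsequence.

\emph{The small Julia sets.} Let $p=3m+2$, and let $L$ be the filled Julia set of the resulting polynomial-like restriction of $f^p$ near $0$. It is free, since every orbit in $\Delta(f)$ converges to a fixed point. So $L$ lies in a small Julia set $K$, whose period $p'$ divides $p$.

Record on which side of the continuation of $\Gamma$ each $f^j(L)$ lies. This sequence has period $p'$. It is not constant, since $L$ is near $0$ and $f^{m+1}(L)$ is near $1$. The map $f$ preserves sides on a fixed neighborhood of $\infty$. So the sequence has a constant run of length $2m-O(1)$, which exceeds $p/2$. This forces $p'=p$.

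All non-fixed critical points lie in $L\cup f^{m+1}(L)$. So there is no other cycle of small Julia sets, and $f^p$ has degree $ab$ on $K$ as well as on $L$. Hence $L$ is completely invariant within $K$, and therefore $L=K$. The remaining $p-2$ steps of the cycle are univalent, and they straighten to identity maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
Apply Proposition \ref{pro:embed} to the cycle of Lemma \ref{lem:example}. We get a generic $f$ of degree $(d-8)+7+1=d$ with exactly two Julia critical points. Inserting identity maps multiplies both $h$ and $\mu$ by $2/p$. So $\mu(f)=h(f)$, and $h$ is continuous at $f$ by Theorem \ref{thm:main}.

Every $P_K$ is affinely conjugate to $P_1\circ P_0$ or $P_0\circ P_1$. These have core entropy $2\log\lambda>0$ and $\mu=0$. By Theorem \ref{thm:systems}, the function $h:\PP_\delta^{\rm ppf}\to\R$ is discontinuous at every $P_K$.
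\end{proof}

\begin{thebibliography}{DMRS}
\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of Differentiable Maps, I}, Birkh\"auser, 1985.
\bibitem[DH1]{DH1} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--85.
\bibitem[DH2]{DH2} A. Douady, J. H. Hubbard, On the dynamics of polynomial-like mappings, Ann. Sci. \'Ec. Norm. Sup\'er. 18 (1985).
\bibitem[DH3]{DH3} A. Douady, J. H. Hubbard, A proof of Thurston's topological characterization of rational functions, Acta Math. 171 (1993).
\bibitem[DLSS]{DLSS} K. Drach, R. Lodge, D. Schleicher, M. Sowinski, Puzzles and the Fatou--Shishikura injection for rational Newton maps, Trans. Amer. Math. Soc. 374 (2021); arXiv:1805.10746.
\bibitem[DMRS]{DMRS} K. Drach, Y. Mikulich, J. R\"uckert, D. Schleicher, A combinatorial classification of postcritically fixed Newton maps, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1010.5280.
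\bibitem[DrS]{DrS} K. Drach, D. Schleicher, Rigidity of Newton dynamics, Adv. Math. 408 (2022); arXiv:1812.11919.
\bibitem[DS]{DS} D. Dudko, D. Schleicher, Core entropy of quadratic polynomials, Arnold Math. J. 6 (2020).
\bibitem[G1]{G1} Y. Gao, On the core entropy of Newton maps, arXiv:1906.01523; Sci. China Math. 67 (2024).
\bibitem[G2]{G2} Y. Gao, Continuity of biaccessibility dimension for polynomials, arXiv:2610.22870.
\bibitem[GT]{GT} Y. Gao, G. Tiozzo, The core entropy for polynomials of higher degree, J. Eur. Math. Soc. 24 (2022).
\bibitem[GM]{GM} L. Goldberg, J. Milnor, Fixed points of polynomial maps II, Ann. Sci. \'Ec. Norm. Sup\'er. 26 (1993).
\bibitem[IK]{IK} H. Inou, J. Kiwi, Combinatorics and topology of straightening maps, I, Adv. Math. 231 (2012).
\bibitem[LMS]{LMS} R. Lodge, Y. Mikulich, D. Schleicher, Combinatorial properties of Newton maps, Indiana Univ. Math. J. 70 (2021); arXiv:1510.02761.
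\bibitem[Mc]{Mc} C. McMullen, The Mandelbrot set is universal, in \emph{The Mandelbrot Set, Theme and Variations}, Cambridge Univ. Press, 2000.
\bibitem[Mil]{Mil} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.
\bibitem[MT]{MT} J. Milnor, W. Thurston, On iterated maps of the interval, Lecture Notes in Math. 1342, Springer, 1988.
\bibitem[Mis]{Mis} M. Misiurewicz, Horseshoes for mappings of the interval, Bull. Acad. Polon. Sci. 27 (1979).
\bibitem[MS]{MS} M. Misiurewicz, W. Szlenk, Entropy of piecewise monotone mappings, Studia Math. 67 (1980).
\bibitem[Poi]{Poi} A. Poirier, Hubbard forests, Ergodic Theory Dynam. Systems 33 (2013); numbering as in arXiv:math/9208204.
\bibitem[RS]{RS} J. R\"uckert, D. Schleicher, On Newton's method for entire functions, J. London Math. Soc. 75 (2007).
\bibitem[Sh]{Sh} M. Shishikura, The connectivity of the Julia set and fixed points, in \emph{Complex Dynamics: Families and Friends}, A K Peters, 2009.
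\bibitem[Ti]{Ti} G. Tiozzo, Continuity of core entropy of quadratic polynomials, Invent. Math. 203 (2016).
\end{thebibliography}
\end{document}
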